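\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sF}{\mathscr F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CT}{\mathcal T}
\newcommand{\CD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Partially Isospectral Deformations of the Standard Map\\
at Every Irrational Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Li constructed deformations of the standard map that keep either the Lyapunov exponents or the actions of infinitely many periodic orbits near an invariant curve, for a null set of rotation numbers $\omega$. We treat every irrational $\omega$. There is always a nontrivial analytic deformation that keeps the Lyapunov exponents of all periodic orbits attached to the convergents of $\omega$, from some index on. There is always a nontrivial smooth deformation that keeps both the actions and the Lyapunov exponents of a sequence of minimal orbits. The latter can be made analytic if $\omega$ is exponentially Liouville at any rate. It can also be made analytic for a dense set of other frequencies, and it then preserves the infinite jet of Mather's beta function.
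\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$. A potential $V:\T\to\R$ defines the \emph{standard map}
\[
\sF(x,y)=\bigl(x+y+V'(x),\ y+V'(x)\bigr).
\]
For coprime $p$ and $q>0$, a \emph{$(p,q)$-orbit} $\xi$ is a solution of $x_{k+1}-2x_k+x_{k-1}=V'(x_k)$ with $x_{k+q}=x_k+p$, taken up to shifts of the index and integer translations. Its \emph{action} and, in the terminology of \cite{Li}, its \emph{Lyapunov exponent} are
\[
\CA(\xi)=\sum_{k=0}^{q-1}h(x_k,x_{k+1}),\qquad
\Lambda(\xi)=\det(d_\xi\sF^q-\mathrm{Id}),
\]
where $h(x,\bar x)=\frac12(\bar x-x)^2+V(x)$. A $(p,q)$-orbit of least action is \emph{minimal}. Mather's function $\beta_V$ is the continuous function whose value at $p/q$ is this least action divided by $q$. We call a family of standard maps \emph{nontrivial} if some periodic orbit, continued along the family, has a nonconstant Lyapunov exponent. Such a family does not come from changes of coordinates.

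Li \cite{Li} found analytic families with an invariant curve of rotation number $\omega$ that preserve the Lyapunov exponents of $(p_j,q_j)$-orbits when $|\omega-p_j/q_j|\le q_j^{-70}$ and $q_{j+1}>4q_j$. Other families in \cite{Li} preserve the actions when $|\omega-p_j/q_j|\le q_j^{-70}e^{-2\pi q_j}$. Our first result removes the arithmetic condition for Lyapunov exponents.

\begin{theorem}\label{thm:lyap}
Let $\omega$ be any irrational number, with convergents $p_j/q_j$. There is a nontrivial analytic family of standard maps $\sF_\tau$, each with an analytic invariant curve of rotation number $\omega$, with the following property. For every large $j$, the map $\sF_\tau$ has exactly two $(p_j,q_j)$-orbits, and both of their Lyapunov exponents are independent of $\tau$.
\end{theorem}

Call $\omega$ \emph{exponentially Liouville} if $|\omega-p/q|\le e^{-\gamma q}$ has infinitely many solutions for some $\gamma>0$, and \emph{subexponential} otherwise. Our second result preserves the two kinds of data at once.

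\begin{theorem}\label{thm:both}
Let $\omega$ be any irrational number. There is a nontrivial $C^\infty$ family of standard maps $\sF_\tau$, each with a smooth invariant curve of rotation number $\omega$, with the following property. Along a subsequence of the convergents of $\omega$, the minimal orbit is unique, and its action and its Lyapunov exponent are both independent of $\tau$. The family and the curves can be taken analytic
\begin{enumerate}
\item[(a)] for every exponentially Liouville $\omega$;
\item[(b)] for a dense set of subexponential $\omega$.
\end{enumerate}
If $\omega$ is Diophantine, and also in case \textup{(b)}, the function $\beta_{V_\tau}$ has an infinite jet at $\omega$. This jet is independent of $\tau$, although $\beta_{V_\tau}$ is not.
\end{theorem}

Theorems~\ref{thm:lyap} and~\ref{thm:both}(a) follow from a statement in which the data are prescribed freely near an arbitrary map with an analytic invariant curve. Given $v:\T\to\R$, let $u(t)=\int_0^te^v\big/\int_0^1e^v$. Let $\sF_v$ be the standard map whose potential satisfies
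\begin{equation}\label{eq:V}
V'(u(t))=u(t+\omega)-2u(t)+u(t-\omega),
\end{equation}
with the additive constant fixed in Section~\ref{sec:action}. Every standard map with an invariant graph that is analytically conjugate to the rotation by $\omega$ has this form, with $v$ analytic. Put
\[
c=\int_0^1\bigl(u(t)-u(t-\omega)\bigr)u'(t)\,dt,\qquad
b(t)=\frac1{u'(t)u'(t+\omega)},\qquad b^*=\int_0^1 b .
\]
The norms below are defined in Section~\ref{sec:not}.

\begin{theorem}\label{thm:main}
Let $\omega$ be irrational and $K,\delta>0$, and let $v_0$ be real with $|v_0|_{2\delta}<\infty$. Let $p_j/q_j$ be distinct reduced fractions such that $r_j=p_j/q_j-\omega$ satisfies
\[
|r_j|\le Kq_j^{-2}.
\]
Put $E_j=e^{-2\pi\delta q_j}$. There is $\epsilon>0$ such that the following holds for every large $J$, with $j$ ranging over $j\ge J$.
\begin{enumerate}
\item There is a real-analytic map $\alpha\mapsto v_\alpha$ on the $\epsilon$-ball of $\ell^\infty(\R^2)$ such that $\sF_{v_\alpha}$ has $(p_j,q_j)$-orbits $\xi_j^\pm$, analytic in $\alpha$, with
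\[
\Lambda(\xi_j^\pm)=q_j^2r_j^2\bigl(\mp\alpha_{j,1}E_j+\alpha_{j,2}E_j^2\bigr).
\]
\item Suppose also that $|r_j|\le E_j^5$ and that $dc$, $db^*$ are linearly independent at $v_0$. Then there is such a map on the $\epsilon$-ball of $\ell^\infty(\R^4)$ for which $c$ and $b^*$ are constant and
\[
\CA(\xi_j^\pm)=cp_j+\frac{q_jr_j^2}{2\bigl(b^*+f_j(\vt^\pm)\bigr)},\qquad
\Lambda(\xi_j^\pm)=\frac{2\pi^2q_j^4r_j^2\,f_j''(\vt^\pm)}{b^*+f_j(\vt^\pm)} .
\]
Here $f_j(\vt)=q_j^{-2}\sum_{n=1}^4\alpha_{j,n}E_j^n\cos n\vt$, $\vt^+=0$ and $\vt^-=\pi$.
\item Let $\xi_j$ be any $(p_j,q_j)$-orbits of $\sF_{v_0}$. There is a nontrivial analytic family passing through $\sF_{v_0}$ along which the $\xi_j$, $j>J$, continue analytically with constant Lyapunov exponents. Under the assumptions of \textup{(2)} their actions can be kept constant too.
\end{enumerate}
In \textup{(1)} and \textup{(2)} we have $\|v_\alpha-v_0\|_\delta\le C\|\alpha\|+o(1)$ as $J\to\infty$. Whenever $\alpha_{j,1}\ge1/q_j$, the $\xi_j^\pm$ are the only $(p_j,q_j)$-orbits and $\xi_j^+$ is the minimal one.
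\end{theorem}

The exponent $2$ is the largest that admits every irrational number, and no lacunarity is assumed. The Lyapunov formula of \cite[Theorem 1.3]{Li} is the case $v_0=0$, $\delta=1$, $\alpha_{j,1}\in(\frac74q_j^{-1},\frac94q_j^{-1})$, $\alpha_{j,2}=0$ of (1). Part (3) applies, for example, to Chirikov's map with a small parameter and its golden invariant curve. The independence assumed in (2) holds for a dense set of $v_0$ (Lemma~\ref{lem:nondeg}). In all three theorems the orbits converge to the invariant curve.

In (2), as in \cite{Li}, the mean action is quadratic in $r_j$ up to an exponentially small term. Near the integrable map, a conclusion of this form holds for no wider class of frequencies.

\begin{proposition}\label{prop:sharp}
Let $\omega$ be subexponential and $\delta>0$. If $v$ is real and nonconstant and $|v|_\delta$ is small enough, then there are no $p_j/q_j\to\omega$, $\gamma>0$ and quadratic polynomial $P$ with $\beta_V(p_j/q_j)=P(r_j)+O(e^{-\gamma q_j})$.
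\end{proposition}

We do not decide whether the family in Theorem~\ref{thm:both} can be analytic when $\omega$ is Diophantine.

Section~\ref{sec:outline} outlines the argument. The main tool, Theorem~\ref{thm:red}, is stated in Section~\ref{sec:red} and proved in the last section. Theorem~\ref{thm:main} is proved in Section~\ref{sec:presc}, and the remaining statements in Sections~\ref{sec:jets} and~\ref{sec:ind}.

\section{Motivation and background}

\paragraph{Rigidity from part of the spectrum.}
Guillemin and Melrose \cite{GM} asked whether the actions of periodic orbits, possibly together with their eigenvalues, determine an exact symplectic map. For symmetric billiards close to a circle, one orbit of each period already excludes deformations \cite{DKW}. On the other hand, there are pairs of tables that agree along a sparse sequence of periods \cite{BK}.

The closest work to ours is \cite{Li}, and we take four ideas from it: parametrizing the map by the conjugacy on its invariant curve, controlling the $(p,q)$-orbits by the Fourier modes in $q\Z$, solving for all $j$ at once in a space of sequences, and holding $c$ and $b^*$ fixed. We do not use its resonant normal form.

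\paragraph{Periodic orbits near an invariant curve.}
The number $\Lambda/4$ is Greene's residue \cite{Greene}. Exponentially small upper bounds for residues and for differences of actions near analytic curves are proved in \cite{MacKay,FL,MRT}. Theorem~\ref{thm:main} goes in the opposite direction: below an exponential bound, the residues along the convergents are free parameters.

\paragraph{Jets of Mather's beta function.}
In the analytic KAM regime, $\beta$ is quasianalytic on a Diophantine set \cite{CMSS,FKT}. Helfter \cite{Helfter} showed that, for a residual and prevalent set of small even potentials, an analytic deformation with finite Fourier support is constant if it preserves the jet at a fixed algebraic Diophantine number.

Fierobe, Kaloshin and Trujillo \cite{FKT} ask whether one infinite jet determines $\beta$. They report that Li has obtained smooth deformations of standard maps preserving the jet at a Liouville number, so the idea of smooth flexibility at Liouville frequencies is Li's. Theorem~\ref{thm:both} gives a negative answer for smooth standard maps at every Diophantine number, and for analytic ones at a dense set of Liouville numbers. The following case remains.

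\begin{question}
Let $\omega$ be Diophantine. Is there a nontrivial analytic family of standard maps, with analytic invariant curves of rotation number $\omega$, that preserves $\beta$ along a sequence of rationals tending to $\omega$?
\end{question}

\section{An outline of the proof}\label{sec:outline}

Convergents satisfy $|r_j|\le q_j^{-2}$. In Theorem~\ref{thm:main}(1), take $\alpha_j=(1/q_j,0)$ for $j>J$ and let $\alpha_{J,1}$ vary in $(1/q_J,\epsilon)$. This gives Theorem~\ref{thm:lyap}. If $|r_j|\le e^{-\gamma q_j}$, the fractions are eventually convergents. The same choice in part (2), with $10\pi\delta\le\gamma$, gives Theorem~\ref{thm:both}(a).

\medskip\noindent\textbf{Step 1. An action adapted to the curve.}
As is usual in Aubry--Mather theory \cite{MF}, we subtract from $h$ a coboundary that calibrates the invariant curve. What remains is explicit and vanishes to second order on the curve.

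\medskip\noindent\textbf{Step 2. A reduction to one variable.}
A Lyapunov--Schmidt reduction identifies the $(p,q)$-orbits with the critical points of a $1/q$-periodic function $w$. The small divisors cost a factor $q$ and always come with a factor $r=O(q^{-2})$. Points therefore move by $O(1/q)$, which costs only a constant factor in the $q$th Fourier coefficient. One contraction suffices.

\medskip\noindent\textbf{Step 3. Prescribing the data.}
The first harmonics of all the functions $w$ are controlled together by the inverse function theorem in $\ell^\infty$.

\medskip\noindent\textbf{Step 4. Controlling the jet.}
At a subexponential frequency, the actions also depend on all the Taylor coefficients $c_n$ of $\beta$. A mode of order $q$ and amplitude $A$ changes $c_n$ by a multiple of $A^2r^{2-n}$. Hence very small modes can fix the $c_n$ one after another, and we alternate this with fixing orbits. For Theorem~\ref{thm:both}(b) the frequency is chosen during the induction, in the manner of Anosov and Katok \cite{AK}.

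\section{Notations and basic definitions}\label{sec:not}

For a function $f$ on $\T$, let $f^*$ be its mean and $f^\pm=f(\cdot\pm\omega)$. The distance from $x$ to $\Z$ is $|x|_\Z$. For a reduced fraction $\rho=p/q$ we put $r=\rho-\omega$ and
\[
\av f=\frac1q\sum_{k=0}^{q-1}f\Bigl(\cdot+\frac kq\Bigr),\qquad
\{f\}=f-\av f,\qquad \nabla f=f(\cdot+\rho)-f .
\]
On functions with $\av f=0$, the operator $\nabla^{-1}$ is the Fourier multiplier $(e^{2\pi ik\rho}-1)^{-1}$, whose modulus is at most $q/4$. It commutes with multiplication by $1/q$-periodic functions.

\paragraph{Analytic norms.} We use
\[
|f|_\delta=\sum_k e^{2\pi\delta|k|}|\hat f_k|,\qquad
\|f\|_\delta=\sup_k\,(1+|k|)^2e^{2\pi\delta|k|}|\hat f_k| ,
\]
and $[f]_\delta$ stands for either of them. Both are invariant under real translations and submultiplicative up to an absolute constant. For the second norm this follows from $(1+|k|)^2\le2(1+|l|)^2+2(1+|k-l|)^2$. Since $x^ne^{-x}\le n!$ for $x\ge0$,
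\begin{equation}\label{eq:cauchy}
[f^{(n)}]_{\delta-1/q}\le n!\,q^n[f]_\delta .
\end{equation}
The letter $C$ denotes constants independent of $q$.

\section{Invariant curves and the adapted action}\label{sec:action}

Let $u$ be a smooth increasing diffeomorphism of $\R$ with $u(t+1)=u(t)+1$. For the moment $\omega$ is any real number. Put $S(t)=\int_0^t(u-u^-)u'$, so that $S(t+1)=S(t)+c$, and define
\[
V\circ u=S^+-S-\tfrac12(u^+-u)^2 .
\]
Then $V$ is periodic and satisfies \eqref{eq:V}, and the curve $(u,u-u^-)$ is invariant. Moreover
\begin{equation}\label{eq:L}
h(u(t),u(\bar t))=L(t,\bar t)+S(\bar t)-S(t),\qquad
L(t,\bar t)=\int_{t+\omega}^{\bar t}\bigl(u(\sigma-\omega)-u(t)\bigr)u'(\sigma)\,d\sigma .
\end{equation}
Indeed, the two sides agree at $\bar t=t+\omega$ and have the same derivative in $\bar t$. With $d=\bar t-t-\omega$,
\[
\partial_{\bar t}L=d\,a_+,\qquad -\partial_tL=d\,a_-,\qquad L=\tfrac12d^2a_\circ,
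\]
where
\begin{gather*}
a_+=u'(t+\omega+d)\int_0^1u'(t+\sigma d)\,d\sigma,\qquad
a_-=u'(t)\int_0^1u'(t+\omega+\sigma d)\,d\sigma,\\
a_\circ=2\iint_{0<\sigma<\sigma'<1}u'(t+\sigma d)\,u'(t+\omega+\sigma'd)\,d\sigma\,d\sigma' .
\end{gather*}
At $d=0$ all three equal $a:=u'u'^+=1/b$.

In the variables $x_k=u(t_k)$, the action of a configuration with $t_{k+q}=t_k+p$ is $cp+\sum L(t_k,t_{k+1})$. Since $L\ge0$, testing with $t_k=k\rho$ gives $c\rho\le\beta_V(\rho)\le c\rho+O(r^2)$. Hence
\begin{equation}\label{eq:beta0}
\beta_V(\omega)=c\,\omega=\int_0^1h(u,u^+).
\end{equation}
Put $d_k=t_{k+1}-t_k-\omega$. On a $(p,q)$-orbit all the $d_k$ have the same sign, because $a_\pm>0$, and their sum is $qr$. In particular such orbits converge to the invariant curve when $qr\to0$.

If $v$ is complex and analytic with $(e^v)^*\ne0$, then $u'$ has no zeros. Thus $c$, $b$, $L$ and the functions $V^{(n)}\circ u$ are still defined and are holomorphic in $v$. By an orbit we then mean a critical point of $\sum L$. Its Lyapunov exponent is $2$ minus the trace of the monodromy of $Y_{k+1}-2Y_k+Y_{k-1}=V''(u(t_k))Y_k$, as in the real case.

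\begin{lemma}\label{lem:nondeg}
Let $\omega$ be irrational. Every real-analytic $v_0$ is a limit of functions at which $dc$ and $db^*$ are independent. If $v_0$ is a trigonometric polynomial, these functions can be taken to be trigonometric polynomials.
\end{lemma}
\begin{proof}
Expanding at $v=0$ gives
\[
c=\omega+\sum_{k\ne0}\frac{\sin2\pi k\omega}{2\pi k}|\hat v_k|^2+O(v^3),\qquad
b^*=1+\sum_{k\ne0}(2+\cos2\pi k\omega)|\hat v_k|^2+O(v^3).
\]
The ratio of the two coefficients is never zero and tends to zero, so it differs at two modes $k,l$. The corresponding $2\times2$ minor of $(dc,db^*)$ is then nonzero at a small multiple $v_1$ of $\cos2\pi k\theta+\cos2\pi l\theta$. This minor is analytic along the segment from $v_0$ to $v_1$, so it has finitely many zeros there.
\end{proof}

\section{The resonant reduction}\label{sec:red}

Given a function $\mu$ with $\av\mu=1$, put
\[
\eta=r\nabla^{-1}(\mu-1),\qquad t(\theta)=\theta+\eta(\theta),
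\]
so that $t(\theta+\rho)-t(\theta)-\omega=r\mu(\theta)$. Evaluate $a_\pm$ and $a_\circ$ at $(t,d)=(t(\theta),r\mu(\theta))$, and define
\begin{equation}\label{eq:T}
\CT(\mu)=\frac{g+\kappa}{a_-},\qquad g=\nabla^{-1}\{\mu(a_+-a_-)\},\qquad
\kappa=\frac{1-\av{g/a_-}}{\av{1/a_-}} .
\end{equation}
Note that $\av{\CT(\mu)}=1$. If $\mu=\CT(\mu)$, then $\nabla(\mu a_-)=\{\mu(a_+-a_-)\}$, that is,
\begin{equation}\label{eq:R}
r\mu a_+-(r\mu a_-)(\cdot+\rho)=R,\qquad R:=r\av{\mu(a_+-a_-)} .
\end{equation}
So at the configuration $t_k=t(\theta+k\rho)$, every partial derivative of $\sum L$ equals $R(\theta)$. Its action is
\begin{equation}\label{eq:w}
cp+\tfrac12qr^2w(\theta),\qquad w:=\av{\mu^2a_\circ}.
\end{equation}
Since $\av\eta=0$, the mean of $t_k-k\rho$ over a period is $\theta$, and differentiating \eqref{eq:w} gives $R=\frac12r^2w'$. Thus this configuration is an orbit exactly when $w'(\theta)=0$.

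\begin{theorem}\label{thm:red}
Fix $K,\delta_0>0$. Consider a sequence of triples $(\omega,\rho,\delta)$ along which $q\to\infty$, $\omega$ tends to an irrational number, $0<|r|\le Kq^{-2}$ and $3/q\le\delta\le\delta_0$. Put $\delta'=\delta-2/q$. Let $v_0$ range over a set of complex functions on which $|v_0|_{2\delta_0}$, $1/(e^{v_0})^*$ and $1/b_0^*$ are bounded, where $b_0=b(v_0)$.

There is $\epsilon_0>0$ such that, for large $q$ and for $v=v_0+\chi$ with $\epsilon:=[\chi]_\delta<\epsilon_0$, the map $\CT$ has a fixed point that is holomorphic in $(v_0,\chi)$. It has the following properties, uniformly in $v_0$ and $\chi$.
\begin{enumerate}
\item $[w-1/\av b]_{\delta'}\le C\min\{\epsilon^2+o(1),\ q^2|r|\}$.
\item There are functions $T$ and $B$, holomorphic in $v$, such that for real $\theta$
\[
T=\av B+O(q^2r^2|w''|),\qquad [B-b_0]_{\delta'}\le C\epsilon+o(1),\qquad [B-b]_{\delta'}\le Cq^2|r| .
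\]
If $w'(\theta)=0$, the corresponding orbit has $\Lambda=-\frac12q^2r^2\,T(\theta)w''(\theta)$.
\item Let $v_0,\chi$ be real and $\|\chi\|_{C^2}\le1$. Then $t_k=t(\theta+k\rho)$ minimizes the action among the configurations with all $d_k/r\ge0$ and with mean of $t_k-k\rho$ equal to $\theta$. The $(p,q)$-orbits are in bijection with the critical points of $w$ modulo $1/q$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:redproof}. Apply Cauchy's estimate to (1) on a ball of radius $\epsilon$, and let $\epsilon\to0$ slowly. Since $\av{b_0}=b_0^*+o(1)$, we find that at $\chi=0$, in the norm $[\cdot]_{\delta'}$,
\begin{equation}\label{eq:dw}
w=\frac1{b_0^*}+o(1),\qquad dw[\chi]=-\frac{\av{db[\chi]}}{(b_0^*)^2}+o(1)[\chi]_\delta,
\end{equation}
where a direct computation gives $db[\chi]=-b_0\bigl(\chi+\chi^+-2(u_0'\chi)^*\bigr)$. With $\vt=2\pi q\theta$, or a translate of it, we shall write (2) as
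\begin{equation}\label{eq:ell}
\Lambda=-2\pi^2q^4r^2\,\ell,\qquad \ell:=T\,w_{\vt\vt}.
\end{equation}

\section{Prescribing the spectral data: proof of Theorem~\ref{thm:main}}\label{sec:presc}

We apply Theorem~\ref{thm:red} with the norm $\|\cdot\|$ and $\delta_0=\delta$. We decrease $\epsilon_0$ so that $\|\chi\|_{C^2}\le1$. In this section $o(1)$ tends to zero as $J\to\infty$, uniformly in $j\ge J$, and we often omit the index $j$.

Fix real numbers $\theta_j$ and put $\vt=2\pi q_j(\theta-\theta_j)$. Define functionals $C_n,S_n$ by
\[
\av f=f^*+q^{-2}\sum_{n\ge1}E^n\bigl(C_n(f)\cos n\vt+S_n(f)\sin n\vt\bigr).
\]
They are bounded by $Ce^{4\pi n}\|f\|_{\delta'}$. So for fixed $n$, the harmonics of order at least $n$ and their first two $\vt$-derivatives are $O(q^{-2}E^n\|f\|_{\delta'})$ on the real line.

\paragraph{The space of perturbations.}
For $J$ large, the integers $nq_j$ with $1\le n\le4$ and $j\ge J$ are distinct, and the least gap between them tends to infinity with $J$. Indeed, let $k=nq_i-n'q_j$ stay bounded as $i,j\to\infty$. Then $k\omega-(np_i-n'p_j)\to0$, so eventually $k=0$ and $np_i=n'p_j$. This forces $i=j$ and $n=n'$.

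Choose a list of functionals: $(C_1,C_2,S_1,S_2)$ for part (1), and $(C_1,\dots,C_4,S_1,S_2)$ for part (2). Let $X$ be the space of those $\chi$ with $\|\chi\|_\delta<\infty$ that contain only the listed harmonics, for all $j\ge J$. The listed functionals identify $X$ with $\ell^\infty$, with constants independent of $J$.

Let $D$ be a listed functional and $\chi\in X$. The nonconstant modes of $b_0$ below the least gap do not contribute to $D(b_0\chi)$, and the remaining tail of $b_0$ is $o(1)$ in $\|\cdot\|_\delta$. Also $e^{2\pi inq\omega}=1+o(1)$. Hence \eqref{eq:dw} gives, at $\chi=0$, that $D(b)$ and $D(w)$ are $o(1)$ and
\begin{equation}\label{eq:diag}
D(db[\chi])=-2b_0^*D(\chi)+o(1)\|\chi\|_\delta,\qquad
D(dw[\chi])=\frac2{b_0^*}D(\chi)+o(1)\|\chi\|_\delta .
\end{equation}

Below we construct a holomorphic map $\CG=(\CG_j)$ from the $\epsilon_0$-ball of $X$ to $\ell^\infty$. The norms of $\CG$ and of $d\CG(0)^{-1}$ will be bounded independently of $J$, and $\CG(0)=o(1)$. By the inverse function theorem, $\CG$ then has a holomorphic Lipschitz inverse on a ball about $\CG(0)$ whose radius is independent of $J$. For large $J$ this ball contains a fixed ball about $0$. The inverse takes real sequences to real functions, by uniqueness. This will give the maps $\alpha\mapsto v_\alpha$ and the bound on $v_\alpha-v_0$.

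\paragraph{Proof of part (1).}
Regard $w$ and $\ell$ as functions of $\vt$, and put
\[
\CG_j=q^2\Bigl(\frac{\ell(\pi)-\ell(0)}{2E},\ -\frac{\ell(0)+\ell(\pi)}{8E^2},\
\frac{w_\vt(0)-w_\vt(\pi)}{2E},\ \frac{w_\vt(0)+w_\vt(\pi)}{4E^2}\Bigr).
\]
On the real line $w''=O(E)$, so Theorem~\ref{thm:red}(2) gives $T=B^*+O(q^{-2}E)$. Therefore, uniformly on the ball,
\begin{equation}\label{eq:G1}
\CG_j=\bigl(B^*C_1(w)+O(E),\ B^*C_2(w)+o(1),\ S_1(w)+O(E),\ S_2(w)+O(E)\bigr).
\end{equation}
At $\chi=0$ we have $B^*=b_0^*+o(1)$. By \eqref{eq:diag} and Cauchy's estimate, $d\CG(0)$ is within $o(1)$ of the diagonal operator with entries $2,\,2,\,2/b_0^*,\,2/b_0^*$. So we can solve
\[
\CG_j=\bigl(\alpha_{j,1}/(2\pi^2),\ \alpha_{j,2}/(8\pi^2),\ 0,\ 0\bigr).
\]
Then $\vt=\pi$ and $\vt=0$ are critical points of $w$. Let $\xi_j^+$ and $\xi_j^-$ be the corresponding orbits. By \eqref{eq:ell} they have the stated Lyapunov exponents.

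If $\alpha_{j,1}\ge1/q$, then \eqref{eq:G1} shows that $w-w^*$ is a positive multiple of $\cos\vt+O(qE)$, with the error measured in $C^2$. So $w$ has only these two critical points, and its minimum is at $\pi$. Theorem~\ref{thm:red}(3) finishes the proof.

\paragraph{Proof of part (2).}
Put $W=1/w$. Now $q^2|r|=o(q^{-2}E^4)$, and both $W$ and $T$ equal $\av b+O(q^2|r|)$. Consider the six numbers given by the values of
\[
W-b^*,\qquad W_\vt,\qquad \widetilde W:=-W\ell+2W_\vt^2/W
\]
at $\vt=0$ and $\vt=\pi$. Since $-W\ell=(T/W)(W_{\vt\vt}-2W_\vt^2/W)$, they agree up to $o(q^{-2}E^4)$ with the values of $\av b-b^*$ and of its first two $\vt$-derivatives at these points.

There is a unique combination $f$ of $\cos\vt,\dots,\cos4\vt,\sin\vt,\sin2\vt$ for which $f,f_\vt,f_{\vt\vt}$ take these six values. Let $\CG_j$ consist of the listed functionals of $f$. In this interpolation, the harmonics $\sin n\vt$ with $n\ge3$ affect only the two sine coefficients, by $O(q^{-2}E^3)$. The harmonics $\cos n\vt$ with $n\ge5$ contribute $O(q^{-2}E^5)$. Hence $\CG_j$ consists of the listed functionals of $b$, up to $o(1)$, and up to $O(E)$ in the entries $C_1,S_1$. By \eqref{eq:diag}, $d\CG(0)=-2b_0^*\,\mathrm{Id}+o(1)$.

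Now add to $X$ two real trigonometric polynomials on which $dc$ and $db^*$ are independent, and add $(c,b^*)$ to $\CG$. The derivative of $\CG_j$ along these two directions is $o(1)$. So the enlarged derivative is block triangular up to $o(1)$, and its inverse is still uniformly bounded. We solve
\[
c=c(v_0),\qquad b^*=b_0^*,\qquad \CG_j=(\alpha_{j,1},\dots,\alpha_{j,4},0,0).
\]
At $\vt=0,\pi$ we then have $W_\vt=0$, $W=b^*+f_j$ and $-W\ell=f_j''$. The two formulas follow from \eqref{eq:w} and \eqref{eq:ell}. If $\alpha_{j,1}\ge1/q$, then $W-W^*$ is a positive multiple of $\cos\vt+O(qE)$ in $C^2$, and we conclude as before.

\paragraph{Proof of part (3).}
Let $\theta_j$ be the critical point of $w$ that corresponds to $\xi_j$ at $\chi=0$. Invert $\CG$ along the line through $\CG(0)$ on which only the first entry of $\CG_J$ varies. Then $\vt=0$ remains critical for every $j$. For $j>J$ the data at this point are unchanged, while the Lyapunov exponent of $\xi_J$ varies. \qed

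\section{The jet of the beta function}\label{sec:jets}

\paragraph{Formal solutions.}
In Section~\ref{sec:red}, replace $r$ by an indeterminate $s$, replace $\rho$ by $\omega+s$, and replace $\av\cdot$ by the mean. Expand the multiplier $\nabla^{-1}$ and all compositions in powers of $s$. The series $\eta$, $d$ and $a_+-a_-$ are divisible by $s$. So the coefficient of $s^n$ in $\CT(\mu)$ involves only lower coefficients of $\mu$, and there is a unique formal fixed point $\mu=b/b^*+O(s)$.

The recursion uses multipliers of size $|k|^n|k\omega|_\Z^{-n-1}$. It therefore makes sense if $v$ is smooth and $\omega$ is Diophantine, or if $v$ is analytic and $\omega$ is subexponential. If $v$ is entire, the coefficients are entire, and they are bounded and continuous in $\omega$ on each set defined by
\begin{equation}\label{eq:i}
|k\omega|_\Z\ge C^{-1}e^{-C|k|}\qquad(k\ne0).
\end{equation}
Here $R$ is constant in $\theta$. Integrating the derivative of $L(t(\theta),t(\theta+\omega+s))$ over $\T$ shows that $R=0$. Hence $U=u\circ t$ formally solves \eqref{eq:V} with frequency $\omega+s$. Define $c_n=c_n(v)$ by
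\[
\mathsf B(s):=\int_0^1h\bigl(U,U(\cdot+\omega+s)\bigr)
=c(\omega+s)+\tfrac12s^2(\mu^2a_\circ)^*=c(\omega+s)+\sum_{n\ge2}c_ns^n .
\]
Thus $c_2=1/(2b^*)$. For a given $\rho$ we put $w_N(v)=2\sum_{n=2}^Nc_n(v)r^{n-2}$.

By an \emph{entire family} we mean a family of entire periodic functions $v$, holomorphic in finitely many parameters and real for real parameters, with $(e^v)^*\ne0$ and $b^*\ne0$. The parameters range over a product of planar domains, each meeting $\R$. Estimates are uniform on compact sets of parameters.

\begin{lemma}\label{lem:jet}
For real $v$, the function $\beta_V(\omega+s)$ has the asymptotic expansion $\mathsf B(s)$. If in Theorem~\ref{thm:red} we have $\chi=0$, $v_0$ runs over an entire family and \eqref{eq:i} holds, then for every $N\ge2$
\[
w=w_N(v_0)+O(|r|^{N-1})\qquad\text{in $C^2$ with respect to real $\vt$.}
\]
\end{lemma}
\begin{proof}
Truncate $\eta$ after the term $s^M$, with $M\ge2$. For small real $s$ this gives a diffeomorphism $U_s$. Let $V_s$ be the potential built from $(U_s,\omega+s)$ in Section~\ref{sec:action}. After adding a constant, $V_s-V=O(s^{M+1})$. Since $\beta$ is $1$-Lipschitz in the potential, \eqref{eq:beta0} for $V_s$ gives the expansion.

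Take $s=r$ and real parameters. The configurations $U_r(\theta+k\rho)$ are minimal for $V_r$, so they are minimal for $V$ up to $O(q|r|^{M+1})$. They have $d_k/r>0$, and the mean of $t_k-k\rho$ takes every value. By Theorem~\ref{thm:red}(3), $w-w_M=O(|r|^{M-1})$ for all real $\theta$.

This difference is holomorphic and bounded for complex parameters and $|\operatorname{Im}\vt|<1$. Apply the two-constants theorem in each variable. On compact sets the difference is then $O(|r|^{\sigma(M-1)})$, with $\sigma>0$ independent of $M$. Take $M$ large and use Cauchy's estimate in $\vt$.
\end{proof}

\paragraph{Variations.}
Let $V_A$ be the potential of $v+A\chi$, and let $f=\partial_AV_A$ at $A=0$. Write $\partial_AU=U'Y$ and $b_s=1/(U'\,U'(\cdot+\omega+s))$. Put $Q=(Y(\cdot+\omega+s)-Y)/b_s$. As in \cite{LM}, the linearized equation factors as
\begin{equation}\label{eq:Q}
Q-Q(\cdot-\omega-s)=(f\circ U)',\qquad (b_sQ)^*=0 .
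\end{equation}
Since $U$ is stationary, and $((f\circ U)'Y)^*=-(b_sQ^2)^*$, we have at $A=0$
\begin{equation}\label{eq:var}
\partial_A\mathsf B=(f\circ U)^*,\qquad
\partial_A^2\mathsf B=(\partial_A^2V_A\circ U)^*-(b_sQ^2)^* .
\end{equation}
Written in the variable $t$, these identities extend to complex $v$.

The functions $f\circ u$ and $\partial_A^2V_A\circ u$ are bounded on $\T$ in terms of $|\chi|_0$ and $v$. Indeed, differentiating the formulas for $V\circ u$ and $V'\circ u$ in $A$ involves only $\partial_Au'$, $\partial_A^2u'$ and their integrals. Also, integration by parts bounds each $s$-coefficient of $(\varphi\circ t)^*$ by $C\sup_\T|\varphi|$. Hence
\begin{equation}\label{eq:O1}
\text{if $|\chi|_0\le C$, each $s$-coefficient of $(f\circ U)^*$ and of $(\partial_A^2V_A\circ U)^*$ is $O(1)$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume $v^*=0$. Apply \eqref{eq:var} at the zero function in the direction $v$. There $U=\mathrm{id}$, $b_s=1$ and $\hat f_k=(\pi k)^{-2}\sin^2(\pi k\omega)\hat v_k$. So $c_4$ has no constant or linear part, and its quadratic part is the coefficient of $s^4$ in
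\[
-\frac12\sum_{k\ne0}\frac{\sin^4\pi k\omega}{(\pi k)^2\sin^2\pi k(\omega+s)}\,|\hat v_k|^2 .
\]
Since $\pi^2/\sin^2\pi x=\sum_n(x-n)^{-2}$, this coefficient is at most $-\|v\|_{L^2}^2$.

By its construction, $c_4$ is holomorphic and bounded near $0$ for the norm $|\cdot|_{\delta/10}$. Moreover $|v|_{\delta/10}\le C\|v\|_{L^2}^{3/4}|v|_\delta^{1/4}$. So the cubic remainder is $O(\|v\|_{L^2}^{9/4})$, and $c_4<0$ for small $v\ne0$. But $e^{-\gamma q_j}=o(r_j^4)$, so by Lemma~\ref{lem:jet} the formula in the statement would force $c_4=0$.
\end{proof}

\paragraph{The effect of one resonant mode.}
Call a sequence of pairs $(\omega,\rho)$ \emph{admissible} if $q\to\infty$, $\omega$ converges, $0<|r|\le q^{-2}$, and both \eqref{eq:i} and
\begin{equation}\label{eq:ii}
|k\omega|_\Z\ge C^{-1}(1+|k|/q)^{-C}\,|qr|\qquad(k\ne0)
\end{equation}
hold with a fixed $C$. Call a sequence of entire functions $\varphi_q$ \emph{tame} if $|\varphi_q|_{l/q}$ is bounded for each $l>0$. Call it \emph{null} if these norms tend to zero.

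\begin{lemma}\label{lem:mode}
Consider an admissible sequence and an entire family $v$, and let $A$ be small.
\begin{enumerate}
\item If $\chi$ is tame and $n\ge2$, then $c_n(v+A\chi)=c_n(v)+O(|A|)+O(|A|^2|r|^{2-n})$.
\item There is a tame $\chi$, holomorphic in the parameters and real when they are real, with $|\chi|_1=O(e^{4\pi q})$, such that for $n\ge3$
\[
c_n(v+A\chi)=c_n(v)+O(|A|)-\tfrac14(n+1)\,b^*A^2r^{2-n}\bigl(1+o(1)+O(|A|)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $s=r\lambda$. The coefficient of $\lambda^n$ in the multiplier $qr\nabla^{-1}$ is bounded by
\[
C\,\frac{|qr|}{|k\omega|_\Z}\Bigl(\frac{|kr|}{|k\omega|_\Z}\Bigr)^n ,
\]
and by \eqref{eq:ii} this is at most a polynomial in $|k|/q$. So these coefficients preserve tame sequences and null sequences. The same holds for $q^{-1}\partial_\theta$, real translations, means, and multiplication by a tame sequence.

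For $v+A\chi$, the functions $u'$ and $b$ are tame, and $1/b^*$ is bounded. We have $q\eta=\lambda(qr\nabla^{-1})(\mu-1)$ and $qd=\lambda qr\mu$. Taylor's formula expresses $a_\pm$, $a_\circ$ and $(a_+-a_-)/(qd)$ through $q\eta$, $qd$ and the tame sequences $q^{-n}u^{(n+1)}$. By induction in \eqref{eq:T}, all $\lambda$-coefficients of $\mu$ are tame. Hence $r^{n-2}c_n(v+A\chi)$ is bounded and holomorphic on a fixed disc in $A$. Cauchy's estimate, \eqref{eq:var} and \eqref{eq:O1} give (1).

For (2), let $\vt=2\pi q\theta$ and solve
\[
Q_0-Q_0^-=(r^2\cos\vt)',\quad (bQ_0)^*=0,\qquad \zeta^+-\zeta=bQ_0,\quad \zeta(0)=0 .
\]
Then $Q_0/r$ and $q\zeta$ are tame, and so is $\chi:=v'\zeta+\zeta'$. Since $Q_0/r$ is a bounded combination of the modes $0,\pm q$, condition \eqref{eq:ii} gives $|\chi|_1\le Cq^Ce^{2\pi q}$. For this $\chi$ we have $\partial_Au=u'\zeta$. So \eqref{eq:Q} at $s=0$ shows that $f\circ u=r^2\cos\vt+\text{const}$.

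At $A=0$, the $s$-coefficients of $\eta$ are bounded on every strip. As $qr\to0$, the $\lambda$-coefficients of $q\eta$ and of $b_s-b$ are null. Thus $(f\circ U)'/(qr^2)=-2\pi\sin\vt$ up to a series with null coefficients. On the modes $\pm q$, the operator on the left of \eqref{eq:Q} multiplies by $1-e^{\mp2\pi iqr(\lambda-1)}$. Also $(b\cos\vt)^*\to0$. Hence, coefficient by coefficient,
\[
\frac Qr=\frac{\cos\vt}{\lambda-1}+\text{null},\qquad
\frac{(b_sQ^2)^*}{r^2}=\frac{b^*}{2(\lambda-1)^2}+o(1).
\]
By \eqref{eq:var} and \eqref{eq:O1}, $r^{n-2}\partial_A^2c_n=-\frac12(n+1)b^*+o(1)$ for $n\ge3$. Cauchy's estimate bounds the cubic remainder by $C|A|^3|r|^{2-n}$.
\end{proof}

\section{The induction: end of the proof of Theorem~\ref{thm:both}}\label{sec:ind}

Three cases remain.
\begin{enumerate}
\item[(D)] $\omega$ is Diophantine.
\item[(L)] $\omega$ is Liouville and subexponential.
\item[(A)] The analytic statement (b). We start from any $\omega$ whose partial quotients are eventually $1$, and we change $\omega$ at each step.
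\end{enumerate}
Let $\CD$ be $[-1,1]$ in cases (D) and (L), and the closed unit disc in case (A).

\paragraph{Stages.}
A \emph{stage} consists of a frequency $\omega$, an integer $N\ge2$, finitely many convergents $p_i/q_i$, and an entire family $v(\tau,y)$ defined near $\CD\times\{0\}$. We require two properties.
\begin{enumerate}
\item[(i)] For each $i$ there is a nondegenerate $(p_i,q_i)$-orbit, holomorphic in $(\tau,y)$, with $|\operatorname{Im}t_k|<1$. For real parameters it is the only minimal orbit.
\item[(ii)] Let $I$ be the vector formed by $c,c_2,\dots,c_N$ and by the actions and Lyapunov exponents of these orbits. Then $I=I^0(\tau)+y$, and only the entries of $I^0$ that belong to the first orbit may depend on $\tau$.
\end{enumerate}
Lemma~\ref{lem:nondeg} provides a stage with $N=2$, no orbits, and no dependence on $\tau$.

\paragraph{The next resonance.}
Given a stage, we choose a sequence of pairs $(\omega_q,p/q)$ with $\omega_q\to\omega$ and $r=p/q-\omega_q$ of constant sign.

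In case (D), $\omega_q=\omega$. Take $\nu$ so large that $q_n^\nu|q_n\omega|_\Z\to\infty$ along the convergents. For infinitely many $n$ this quantity is at most all its later values. These convergents satisfy \eqref{eq:ii}, because $|k\omega|_\Z\ge|q_i\omega|_\Z$ for $0<k<q_{i+1}$. So they form an admissible sequence.

In case (L), $\omega_q=\omega$, and we take convergents along which $q^k|r|\to0$ for every $k$. Here \eqref{eq:i} holds. We shall keep $N=2$ and shall not need \eqref{eq:ii}.

In case (A), let $p/q$ be a late convergent of $\omega$. Obtain $\omega_q$ by replacing the next partial quotient by $\lceil e^{\gamma q}\rceil$, where $\gamma=30/(N-1)$. Then $C^{-1}q^{-2}e^{-\gamma q}\le|r|\le q^{-2}e^{-\gamma q}$. We have $|k\omega_q|_\Z\ge|qr|$ for $k$ below the next denominator. We have $|k\omega_q|_\Z\ge1/(Ck)$ for $k<q$ and for $k$ from the next denominator on. So this sequence is admissible too.

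\paragraph{The common part of the two steps.}
Both steps use the frequency $\omega_q$ and a function $\tilde v=v(\tau,y)+A\chi(\tau,y,z)$. Here $z$ is a new parameter, $\chi$ is tame, $|\chi|_1=O(e^{4\pi q})$ and $0<A\le|r|^{(N-1)/2}$. As $q\to\infty$, the term $A\chi$ tends to zero
\begin{itemize}
\item in $C^k$ with $k=N-2$ in case (D), since $A\le q^{1-N}$;
\item in every $C^k$ in case (L);
\item in $|\cdot|_1$ in case (A), since $A\le e^{-15q}$.
\end{itemize}
The same holds for its derivatives in the parameters. In case (D), orbits will be present only when $N\ge4$.

It follows that $I(\tilde v)\to I^0(\tau)+y$. For $c$ and $c_2$ this is clear. For the other $c_n$ it follows from Lemma~\ref{lem:mode}(1), since $A^2|r|^{2-N}\le|r|$, and from continuity in $\omega$. The orbits persist with property (i), because they are nondegenerate and $V''\circ u=(u'^++u'^-)/u'-2$ converges along with $v$. The convergence of $I$ is in $C^k$ in the real parameters in cases (D) and (L), and it is uniform on a complex neighbourhood in case (A).

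In each step we exhibit new quantities that converge in the same sense to a function $\psi(\tau,y,z)$. We also find a holomorphic $z_0(\tau)$, real for real $\tau$, such that $\psi(\tau,0,z_0(\tau))$ is constant and $\partial_z\psi$ is invertible there. For large $q$, the implicit function theorem then lets us take $I(\tilde v)-I^0(\tau)$ and the new quantities as parameters in place of $(y,z)$, near these values and for all $\tau\in\CD$. At the central values, $y\to0$ and $z\to z_0(\tau)$. So the new central family is as close as we wish to $v(\tau,0)$: in $C^k([-1,1]\times\T)$ in cases (D) and (L), and in $\sup_{\tau\in\CD}|\cdot|_1$ in case (A).

\paragraph{Adding a coefficient of the jet.}
This step is used in cases (D) and (A). Take $A=|r|^{(N-1)/2}$, and let $\chi$ be $z$ times the function of Lemma~\ref{lem:mode}(2). With $\varsigma$ the sign of $r^{N-1}$,
\[
c_{N+1}(\tilde v)\longrightarrow\psi=c_{N+1}(v(\tau,y))-\tfrac14\varsigma(N+2)\,b^*z^2 .
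\]
At $y=0$, the number $b^*=1/(2c_2)$ is a positive constant. For a large constant $M$, the equation $\psi=-\varsigma M$ therefore has a holomorphic nonvanishing solution $z_0(\tau)$ near $\CD$. We obtain a stage with $N+1$ in place of $N$.

\paragraph{Adding an orbit.}
Take $A=|r|^{N-3/2}$ and
\[
\chi=z_1\cos\vt+z_2\cos2\vt+z_3\sin\vt,\qquad\vt=2\pi q\theta .
\]
Apply Theorem~\ref{thm:red} with $v_0=v(\tau,y)$, $\delta=3/q$ and the norm $|\cdot|$. Since $\chi$ is $1/q$-periodic, \eqref{eq:dw} gives
\[
w(\tilde v)=w(v)+2A\chi/b^*+o(A).
\]
By Lemma~\ref{lem:jet}, $w(v)=w_N(v)+o(A)$. Also $w_N(\tilde v)=w_N(v)+o(A)$. For the terms with $n\ge3$ this is Lemma~\ref{lem:mode}(1), and for $n=2$ it holds because $db^*[\chi]\to0$. Consequently
\begin{equation}\label{eq:limit}
\frac{w(\tilde v)-w_N(\tilde v)}A\longrightarrow\frac{2\chi}{b^*}\quad\text{in $C^2$ with respect to $\vt$},\qquad T\longrightarrow b^* .
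\end{equation}
The new quantities are the values at $\vt=\pi$ of $(w-w_N)/A$, $w_\vt/A$ and $\ell/A$. They converge to
\[
\psi=\Bigl(\frac{2(z_2-z_1)}{b^*},\ -\frac{2z_3}{b^*},\ 2(z_1-4z_2)\Bigr),
\]
and we take $z_0=(1,0,0)$.

After the change of parameters, we set the second quantity equal to $0$. Then $\vt=\pi$ gives an orbit. It is nondegenerate because $\Lambda\ne0$, and its imaginary parts are small. For real parameters it is the only minimal orbit, by \eqref{eq:limit} and Theorem~\ref{thm:red}(3). By \eqref{eq:w} and \eqref{eq:ell}, its action and its Lyapunov exponent are linear combinations, with constant coefficients, of $c,c_2,\dots,c_N$ and the two other new quantities. An invertible linear change of parameters now gives a stage with one more orbit.

\paragraph{Conclusion.}
In cases (D) and (A), first raise $N$ to $4$. In all cases, add a first orbit, and translate its two parameters by a small nonzero multiple of $\tau$. Its action and Lyapunov exponent now depend on $\tau$. From then on, alternate the two steps in cases (D) and (A), and only add orbits in case (L).

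Choose $q$ so large at the $n$th step that the central family changes by at most $2^{-n}$ in the norm above. Since $k\to\infty$, the central families converge to a $C^\infty$ family $v_\tau$. In case (A) the limit is holomorphic for $|\tau|<1$ and $|\operatorname{Im}\theta|<1$.

Having a unique and nondegenerate minimal $(p_i,q_i)$-orbit is an open condition on $V\in C^2$. We take the later changes small enough to keep this condition in the limit. The actions and Lyapunov exponents of these orbits pass to the limit. They are independent of $\tau$, except for the first orbit.

In case (A) the partial quotients stabilize, so the frequencies converge, and the fractions used are convergents of the limit. The limit is subexponential, because $\gamma\to0$. It is as close as we wish to the initial frequency, which gives density.

In cases (D) and (A), Lemma~\ref{lem:jet} shows that $\beta_{V_\tau}$ has an infinite jet at $\omega$. The jet is determined by the values $\beta_{V_\tau}(p_i/q_i)$ for large $i$, so it is independent of $\tau$. The value of $\beta_{V_\tau}$ at the first fraction is not. \qed

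\section{Proof of Theorem~\ref{thm:red}}\label{sec:redproof}

Write $[\cdot]$ for $[\cdot]_{\delta-1/q}$. The functions $u_0'$, $u_0''$ and $b_0$ are bounded in $[\cdot]_{\delta_0}$, with uniformly small Fourier tails, and $[u'-u_0']_\delta\le C\epsilon$.

\paragraph{Compositions.}
Let $q[\zeta_1]$ and $q[\zeta_2]$ be below a small absolute constant. Taylor's series and \eqref{eq:cauchy} give
\[
[f(\cdot+\zeta_1)]\le C[f]_\delta,\qquad
[f(\cdot+\zeta_1)-f(\cdot+\zeta_2)]\le Cq[f]_\delta[\zeta_1-\zeta_2].
\]
Apply the first bound to $u_0''$ and the second to $u'-u_0'$. We get
\begin{equation}\label{eq:comp}
[u'(\cdot+\zeta_1)-u'(\cdot+\zeta_2)]\le C(1+q\epsilon)[\zeta_1-\zeta_2],
\end{equation}
and likewise for real translates of $u'$.

\paragraph{The fixed point.}
Let $\mu_0=b_0/\av{b_0}$. The multiplier $q^{-1}\nabla^{-1}$ is bounded by $1/4$. It tends to zero on each fixed mode, because $\rho$ tends to an irrational number. Hence $q^{-1}[\nabla^{-1}(\mu_0-1)]=o(1)$.

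Consider $\mu$ with $\av\mu=1$ and $[\mu-\mu_0]<\epsilon_1$. Since $|r|\le Kq^{-2}$,
\begin{equation}\label{eq:eta}
q[\eta]\le C[\mu-\mu_0]+o(1),\qquad q[d]\le C/q .
\end{equation}
Fix $\epsilon_1$ so small that \eqref{eq:comp} applies. Then each of $a_+,a_-,a_\circ$ differs from $a$ by at most
\begin{equation}\label{eq:a}
C(1+q\epsilon)([\eta]+[d])\le C\epsilon[\mu-\mu_0]+o(1).
\end{equation}
Comparing both $a_+$ and $a_-$ with $u'(t)u'(t+\omega)$ gives $[a_+-a_-]\le C(1+q\epsilon)|r|$. Therefore
\begin{equation}\label{eq:g}
[g]\le Cq|r|(1+q\epsilon)\le C\epsilon+o(1).
\end{equation}

For small $\epsilon_0$ and large $q$, the function $a_-$ is close to $1/b_0$ and $\av{1/a_-}$ is close to $b_0^*$. So both are invertible in the algebra. Thus $\CT$ is holomorphic on the ball, and $[\CT(\mu)-\mu_0]\le C\epsilon+o(1)\le\epsilon_1/4$. By Cauchy's estimate, $\CT$ is a contraction of the closed ball of radius $\epsilon_1/4$. Its fixed point is holomorphic in $(v_0,\chi)$, is real for real data, and satisfies $[\mu-\mu_0]\le C\epsilon+o(1)$.

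\paragraph{Proof of (1).}
Let $\mu_*=b/\av b$. Since $a\mu_*=1/\av b$ is $1/q$-periodic and $\av{\mu-\mu_*}=0$,
\[
w-\frac1{\av b}=\av{a(\mu-\mu_*)^2}+\av{\mu^2(a_\circ-a)} .
\]
We have $[\mu-\mu_*]\le C\epsilon+o(1)$. By \eqref{eq:a}, both terms are $O(\epsilon^2)+o(1)$.

Also $[\eta]+[d]\le Cq|r|$. So the left sides of \eqref{eq:a} and \eqref{eq:g} are $O(q^2|r|)$. The formula for $\CT$ is Lipschitz in $(g,a_-)$ and gives $\mu_*$ at $(0,a)$. Hence $[\mu-\mu_*]\le Cq^2|r|$, and the second bound follows.

\paragraph{Proof of (2).}
The formula for $\Lambda$ is a variant of the relation between the residue and the Hessian of the action \cite{MM}. Let $x=u\circ t$, $\Xi=x'=u'(t)(1+\eta')$ and $B=1/(\Xi\,\Xi(\cdot+\rho))$. By \eqref{eq:cauchy}, $[\eta']_{\delta'}\le q[\eta]$. The two bounds on $B$ follow from this, \eqref{eq:comp}, \eqref{eq:eta} and $q[\eta]\le Cq^2|r|$.

Let a subscript $k$ denote evaluation at $\theta+k\rho$. Equation \eqref{eq:R} reads
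\[
u'(t_k)\bigl(V'(x_k)-x_{k+1}+2x_k-x_{k-1}\bigr)=R(\theta).
\]
At a zero of $R$, differentiation gives $V''(x_k)\Xi_k-\Xi_{k+1}+2\Xi_k-\Xi_{k-1}=R'/u'(t_k)$. Write a solution of the linearized equation as $\Xi_kZ_k$, and put $P_k=(Z_{k+1}-Z_k)/B_k$. Then
\[
P_k=P_{k-1}+R'\,t'_kZ_k,\qquad Z_{k+1}=Z_k+B_kP_k .
\]
Multiplying these triangular matrices, we find that the trace of the monodromy is
\[
2+\sum_{n\ge1}(R')^n\sum_{0\le k_1<\dots<k_n<q}\ \prod_{i=1}^n\Bigl(t'_{k_i}\sum_{k_i\le l<k_{i+1}}B_l\Bigr),\qquad k_{n+1}=k_1+q .
\]
For every real $\theta$, define $T$ by writing this polynomial in $R'$ as $2+q^2R'\,T$.

The term $n=1$ is $q^2R'\av B$, because $\sum t_k'=q$. The $n$th term is at most $(Cq^2|R'|)^n/n!$. Since $\delta'\ge1/q$, we have $|w''|\le Cq^2$ on the real line, so $q^2|R'|=\frac12q^2r^2|w''|$ is bounded. Hence $T=\av B+O(q^2r^2|w''|)$. At a critical point, $\Lambda=-q^2R'\,T=-\frac12q^2r^2Tw''$.

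\paragraph{Proof of (3).}
Let $\mathcal C_\theta$ be the convex set of configurations described in the statement. On it $\sum|d_k|=q|r|\le K/q$. Take a periodic variation $(y_k)$ with $\sum y_k=0$, and let $H=\sum(y_{k+1}-y_k)^2$. Then $\max|y_k|\le\sqrt{qH}$.

We have $L=\frac12d^2a_\circ(t,d)$, where $a_\circ$ is bounded in $C^2$ and bounded below by a positive constant. So the second variation of $\sum L$ at a point of $\mathcal C_\theta$ is at least
\[
C^{-1}H-C\,q|r|\sqrt H\sqrt{qH}-C(q|r|)^2qH=\bigl(C^{-1}-O(q^{-1/2})\bigr)H .
\]
Thus the action is strictly convex on $\mathcal C_\theta$ for large $q$.

For small $\epsilon_0$ we have $\mu>0$, so the configuration $t(\theta+k\rho)$ lies in $\mathcal C_\theta$. By \eqref{eq:R} it is critical for variations with $\sum y_k=0$. It is therefore the minimizer on $\mathcal C_\theta$ and the only such critical point. By Section~\ref{sec:action}, every $(p,q)$-orbit lies in some $\mathcal C_\theta$, so it is the configuration attached to a zero of $w'$. Finally, shifts of the index and integer translations change $\theta$ by exactly the multiples of $1/q$. \qed

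\end{document}
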